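\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{AssumpA}{Assumption A$(\rho,\varepsilon)$}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bL{\mathbb{L}}
\def\fH{\mathfrak{H}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Parabolic systems in weighted Sobolev spaces]{A short proof of the weighted $L_p$-theory for parabolic systems on a half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of D.~Kim, K.-H.~Kim, and K.~Lee on parabolic systems in weighted Sobolev spaces on a half space, with leading coefficients measurable in time and of small mean oscillation in space. The full range of weights is deduced from the unweighted theory by integrating the square of the resolvent.
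\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Dirichlet problem for the system
\begin{equation}\label{system}
-u_t+A^{ij}(t,x)D_{ij}u+B^i(t,x)D_iu+C(t,x)u-\lambda u=f
\end{equation}
in $\Omega_T:=(-\infty,T)\times\bR^d_+$, where $\bR^d_+=\{x=(x_1,x'):x_1>0\}$ and $\lambda\ge0$. The functions $u,f$ take values in $\bC^{d_1}$, the coefficients are measurable $d_1\times d_1$ complex matrices, and repeated indices are summed.

Krylov \cite{Kr99} developed a theory in which solutions and free terms are measured against powers of $x_1$. It admits data which blow up at the boundary, and it was motivated by stochastic equations. For the heat equation, the admissible measures are $x_1^{\theta-d}\,dx\,dt$ with $d-1<\theta<d-1+p$. Single equations with variable coefficients were then treated in \cite{KK04,KN09,KL13,DK15}, and systems in \cite{KL16}, under restrictions on $\theta$ and $A^{ij}$. D.~Kim, K.-H.~Kim, and K.~Lee \cite{KKL} obtained the whole range of $\theta$ for systems whose leading coefficients are measurable in $t$ and have small mean oscillation in $x$. Their result is Theorem \ref{main} below, and our purpose is to prove it more simply.

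The difficulty is to estimate $u/x_1$. For a single equation with $x$-independent coefficients, one multiplies the equation by $|u|^{p-2}u$ times a power of $x_1$ and integrates by parts \cite{Kr99,DK15}. This is not available for general systems. The proof in \cite{KKL}, the only earlier one that we know, starts from a weighted $L_2$-theory and from interior and boundary H\"older estimates. It then estimates the mean oscillation of $Du$ three times: in $L_2$, in $L_p$, and for variable coefficients. It concludes with the Fefferman--Stein and Hardy--Littlewood theorems for Muckenhoupt weights. We replace all of these steps by two observations.
\begin{itemize}
\item Let $A^{ij}=A^{ij}(t)$, and let $G_\mu$ be the resolvent of the Dirichlet problem in unweighted $L_p$. The fundamental theorem of calculus bounds $G_\mu f$ on each hyperplane $\{x_1=r\}$. Inserting this bound and its dual into
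\[
G_\lambda=\int_\lambda^\infty G_\mu^2\,d\mu
\]
dominates $G_\lambda$ by an explicit scalar integral operator on the half line. That operator has the required weighted bound precisely when $d-1<\theta<d-1+p$.
\item When $u/x_1$ is estimated by duality, the error made in freezing the coefficients is paired with an \emph{undifferentiated} solution of the adjoint system. Sobolev's inequality gives this solution extra integrability, so it is enough that the coefficients be close to the frozen ones in $L_1$.
\end{itemize}
Apart from textbook facts, we use only the unweighted $L_p$-theory of Dong and Kim \cite{DK11}, in the two cases stated as Propositions \ref{half} and \ref{whole}. Both cases are also taken as known in \cite{KKL}. We quote no weighted result, not even for the heat equation.

Several of our devices come from earlier work. The reduction of the whole estimate to that of $u/x_1$ is due to Krylov \cite{Kr99,Kr99b}; see also \cite{DK15,KKL}. Multiplying the solution by the weight is a standard step, used recently in \cite{KR}. Our localization is the slowly varying partition of unity of \cite{KK04,KL13}, written with a continuous parameter as in \cite{Kr99b,DK15}. Composing a smoothing estimate with its dual is familiar from heat kernel bounds \cite{Nash,Davies}. Our half-line bound plays the role of the pointwise Green function estimates which Kozlov and Nazarov \cite{KN09} proved for single equations.

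We always assume that, for some $\delta\in(0,1]$, the entries of $A^{ij}$ are bounded by $\delta^{-1}$ in modulus and the Legendre--Hadamard condition
\[
\Re\big(\eta^{\rm tr}\xi_i\xi_jA^{ij}(t,x)\bar\eta\big)\ge\delta|\xi|^2|\eta|^2,
\qquad \xi\in\bR^d,\ \eta\in\bC^{d_1},
\]
holds for all $(t,x)\in\Omega:=\bR\times\bR^d_+$. These \emph{structure conditions} are preserved by averaging and by passing to the Hermitian adjoints $(A^{ij})^*$.

Section \ref{sec2} states the theorem. Section \ref{sec3} carries out the first observation and Section \ref{sec4} the second. Section \ref{sec5} completes the proof.

Our conventions are as follows.
\begin{itemize}
\item $p\in(1,\infty)$ and $q=p/(p-1)$. We write $\|\cdot\|_p$ for the unweighted $L_p$-norm and $\langle f,g\rangle=\int_\Omega f^{\rm tr}\bar g\,dx\,dt$.
\item $M^k$ is multiplication by $x_1^k$, and $Du$, $D^2u$ denote derivatives in $x$.
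\item $W^{1,2}_p(\Omega)$ consists of the $u$ with $u,Du,D^2u,u_t\in L_p(\Omega)$. Its subspace of functions with zero trace on $\{x_1=0\}$ is $\mathring W^{1,2}_p(\Omega)$.
\item $N$ denotes constants depending only on $d,d_1,\delta,p,\theta$. Further dependence is shown by a subscript.
\end{itemize}

\section{The setting and the main result}\label{sec2}

Let $\bL_{p,\theta}(\Omega_T)=L_p(\Omega_T;x_1^{\theta-d}\,dx\,dt)$, with norm $\|\cdot\|_{p,\theta}$. The solution space $\fH^2_{p,\theta}(\Omega_T)$ is defined by the finiteness of
\[
\|u\|_{\fH^2_{p,\theta}}=\|M^{-1}u\|_{p,\theta}+\|Du\|_{p,\theta}+\|MD^2u\|_{p,\theta}+\|Mu_t\|_{p,\theta}.
\]
Norms are taken over $\Omega=\Omega_\infty$ unless we say otherwise.

Set
\[
B_r(y)=\{x:|x_1-y_1|<r,\ |x'-y'|<r\},\qquad Q_r(s,y)=(s-r^2,s)\times B_r(y).
\]
For $Q=Q_r(s,y)$ and $B=B_r(y)$, let $g_B(t)$ be the average of $g(t,\cdot)$ over $B$, and put
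\[
\osc(g,Q)=\frac1{|Q|}\int_Q|g(t,x)-g_B(t)|\,dx\,dt .
\]
For any function $c$ of $t$ alone, the triangle inequality gives
\begin{equation}\label{osc}
\osc(g,Q)\le\frac2{|Q|}\int_Q|g(t,x)-c(t)|\,dx\,dt.
\end{equation}
The hypothesis of \cite{KKL}, for $\rho\in(1/2,1)$ and $\varepsilon\in(0,1)$, is the following.

\begin{AssumpA}
The coefficients satisfy
\[
\sum_{i,j}\ \sup_{(s,y)\in\Omega}\ \sup_{0<r\le\rho y_1}\osc\big(A^{ij},Q_r(s,y)\big)
+\sup_{i,t,x}\big(|MB^i|+|M^2C|\big)\le\varepsilon .
\]
\end{AssumpA}

\begin{theorem}[Kim, Kim, and Lee {\cite[Theorem 2.1]{KKL}}]\label{main}
Let $T\in(-\infty,\infty]$, $\lambda\ge0$, $p\in(1,\infty)$, and $\theta\in(d-1,d-1+p)$. One can choose $\rho\in(1/2,1)$, $\varepsilon>0$, and $N$, depending only on $d,d_1,\delta,p,\theta$, so that Assumption A$(\rho,\varepsilon)$ implies the following. Whenever $Mf\in\bL_{p,\theta}(\Omega_T)$, the system \eqref{system} has exactly one solution $u\in\fH^2_{p,\theta}(\Omega_T)$, and
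\begin{equation}\label{mainest}
\lambda\|Mu\|_{p,\theta}+\sqrt\lambda\|MDu\|_{p,\theta}+\|u\|_{\fH^2_{p,\theta}}\le N\|Mf\|_{p,\theta},
\end{equation}
with all norms taken over $\Omega_T$.
\end{theorem}

From now on $\theta$ lies in this range. Equivalently,
\begin{equation}\label{alpha}
\alpha:=\frac{\theta-d+1}{p}\in(0,1).
\end{equation}
We write $\cL u=-u_t+A^{ij}D_{ij}u$.

\section{Systems with coefficients independent of $x$}\label{sec3}

Throughout this section $A^{ij}=A^{ij}(t)$. We start from \cite[Theorem 4]{DK11} and the remark following it, which notes that for such coefficients scaling allows every $\mu>0$.

\begin{proposition}[Unweighted theory on a half space, \cite{DK11}]\label{half}
For $\mu>0$ and $f\in L_p(\Omega)$, there is a unique $u=:G_\mu f\in\mathring W^{1,2}_p(\Omega)$ such that $\mu u-\cL u=f$. It satisfies
\[
\mu\|u\|_p+\sqrt\mu\|Du\|_p+\|D^2u\|_p+\|u_t\|_p\le N\|f\|_p .
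\]
\end{proposition}

The formal adjoint $\cL^*v=v_t+(A^{ij})^*D_{ij}v$ becomes an operator of the same type as $\cL$ when time is reversed. Hence every statement of this section also holds for $\cL^*$. Denote its solution operator in $L_q(\Omega)$ by $G_\mu^*$. If $u\in\mathring W^{1,2}_p(\Omega)$ and $v\in\mathring W^{1,2}_q(\Omega)$, then $\langle\cL u,v\rangle=\langle u,\cL^*v\rangle$ by integration by parts, since both traces vanish. Therefore
\[
\langle G_\mu f,g\rangle=\langle f,G_\mu^*g\rangle,\qquad f\in L_p(\Omega),\ g\in L_q(\Omega).
\]

We measure functions on hyperplanes parallel to the boundary by
\[
[f]_p(r)=\Big(\int_\bR\int_{\bR^{d-1}}|f(t,r,x')|^p\,dx'\,dt\Big)^{1/p},\qquad r>0.
\]

\begin{lemma}[Reduction to the half line]\label{kernel}
For $\lambda>0$, $f\in L_p(\Omega)$, and almost every $r>0$,
\begin{equation}\label{kernelest}
[G_\lambda f]_p(r)\le N\int_0^\infty\min(r,s)\Big(2+\Big|\log\frac sr\Big|\Big)[f]_p(s)\,ds .
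\end{equation}
\end{lemma}

\begin{proof}
1. If $w,D_1w\in L_p(\Omega)$, integrating $D_1|w|^p$ over $\{x_1>r\}$ gives
\[
[w]_p(r)^p\le p\|w\|_p^{p-1}\|D_1w\|_p .
\]
Apply this to $u=G_\mu f$ and to $D_1u$. By Proposition \ref{half},
\[
[u]_p(r)\le N\mu^{-1+\frac1{2p}}\|f\|_p,\qquad
[D_1u]_p(r)\le N\mu^{-\frac12+\frac1{2p}}\|f\|_p .
\]
The boundary condition also gives $[u]_p(r)\le\int_0^r[D_1u]_p(s)\,ds$. Thus, with $m(r)=\min(1,r)$,
\begin{equation}\label{trace}
[G_\mu f]_p(r)\le N\mu^{-1+\frac1{2p}}\,m(r\sqrt\mu)\,\|f\|_p .
\end{equation}

2. For $g\in L_q(\Omega)$ we have $|\langle G_\mu f,g\rangle|\le\int_0^\infty[f]_p(s)[G_\mu^*g]_q(s)\,ds$. Use \eqref{trace} for $G_\mu^*$ and $q$, and take the supremum over $\|g\|_q\le1$. This yields
\begin{equation}\label{cotrace}
\|G_\mu f\|_p\le N\mu^{-1+\frac1{2q}}\int_0^\infty m(s\sqrt\mu)\,[f]_p(s)\,ds .
\end{equation}
Since $1/p+1/q=1$, the estimates \eqref{trace} and \eqref{cotrace} combine to give
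\begin{equation}\label{square}
[G_\mu^2f]_p(r)\le N\mu^{-3/2}\,m(r\sqrt\mu)\int_0^\infty m(s\sqrt\mu)\,[f]_p(s)\,ds .
\end{equation}

3. As operators on $L_p(\Omega)$, the resolvents satisfy $G_\mu-G_\nu=(\nu-\mu)G_\mu G_\nu$ and $\|G_\mu\|\le N/\mu$. Hence $dG_\mu/d\mu=-G_\mu^2$ in operator norm, and
\[
G_\lambda f=\int_\lambda^\infty G_\mu^2f\,d\mu .
\]
Now \eqref{kernelest} follows from Minkowski's inequality and \eqref{square}. Indeed, for $r\le s$ the substitution $\mu=\tau^2$ gives
\begin{align*}
\frac12\int_0^\infty\mu^{-3/2}m(r\sqrt\mu)\,m(s\sqrt\mu)\,d\mu
&=\int_0^{1/s}rs\,d\tau+\int_{1/s}^{1/r}\frac r\tau\,d\tau+\int_{1/r}^\infty\frac{d\tau}{\tau^2}\\
&=r\Big(2+\log\frac sr\Big),
\end{align*}
and the left side is symmetric in $r$ and $s$.
\end{proof}

\begin{proposition}[Weighted estimate of the solution]\label{zero}
For $\lambda>0$ and $f\in L_p(\Omega)$,
\[
\|M^{-1}G_\lambda f\|_{p,\theta}\le N\|Mf\|_{p,\theta}.
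\]
\end{proposition}

\begin{proof}
Put $F(s)=s[f]_p(s)$ and substitute $s=\sigma r$ in \eqref{kernelest}:
\[
r^{-1}[G_\lambda f]_p(r)\le N\int_0^\infty\min(1,\sigma)(2+|\log\sigma|)\,F(\sigma r)\,\frac{d\sigma}\sigma .
\]
In $L_p((0,\infty);r^{\theta-d}dr)$, the left side has norm $\|M^{-1}G_\lambda f\|_{p,\theta}$, and $F(\sigma\,\cdot)$ has norm $\sigma^{-\alpha}\|Mf\|_{p,\theta}$. Minkowski's inequality finishes the proof, because $0<\alpha<1$ implies
\[
\int_0^\infty\min(1,\sigma)(2+|\log\sigma|)\,\sigma^{-1-\alpha}\,d\sigma<\infty. \qedhere
\]
\end{proof}

\section{Estimates of compactly supported solutions}\label{sec4}

We return to $A^{ij}=A^{ij}(t,x)$. The second result that we quote is \cite[Theorem 2]{DK11}.

\begin{proposition}[Unweighted estimate on the whole space, \cite{DK11}]\label{whole}
There is $\gamma=\gamma(d,d_1,\delta,p)>0$ with the following property. Suppose that the $A^{ij}$ satisfy the structure conditions on $\bR^{d+1}$, and that $\osc(A^{ij},Q_r(s,y))\le\gamma$ for all $i,j$, $r>0$, and $(s,y)\in\bR^{d+1}$. Then, for $\lambda\ge0$ and $w\in C_0^\infty(\bR^{d+1})$,
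\[
\lambda\|w\|_p+\|D^2w\|_p+\|w_t\|_p\le N\|\cL w-\lambda w\|_p,
\]
with norms taken over $\bR^{d+1}$.
\end{proposition}

In \cite{DK11} the oscillation is taken over Euclidean balls, which affects only the value of $\gamma$, and the estimate is stated for $\lambda\ge\lambda_0$. We assume small oscillation at all scales, so a parabolic dilation gives every $\lambda>0$, and $\lambda=0$ follows in the limit.

\begin{lemma}[Interpolation]\label{interp}
For $u\in C_0^\infty(\Omega)$, $\kappa\in(0,1]$, and $\lambda>0$,
\begin{align}
\|Du\|_{p,\theta}&\le N\kappa^{-1}\|M^{-1}u\|_{p,\theta}+N\kappa\|MD^2u\|_{p,\theta},\label{int1}\\
\sqrt\lambda\|MDu\|_{p,\theta}&\le N\lambda\|Mu\|_{p,\theta}+N\|MD^2u\|_{p,\theta}.\label{int2}
\end{align}
\end{lemma}

\begin{proof}
For $h>0$, Taylor's formula gives
\[
|D_iu(t,x)|\le\frac{|u(t,x)|+|u(t,x+he_i)|}h+h\int_0^1|D^2u(t,x+\tau he_i)|\,d\tau .
\]
For \eqref{int1}, take $h=\kappa x_1$. The linear maps $x\mapsto x+\tau\kappa x_1e_i$ preserve $\bR^d_+$, have Jacobian in $[1,2]$, and multiply $x_1$ by a factor in $[1,2]$. So they change the norms by bounded factors. For \eqref{int2}, take $h=\lambda^{-1/2}$. The weight $x_1^{p+\theta-d}$ is increasing, so replacing $g(t,x)$ by $g(t,x+\tau he_i)$ does not increase $\|Mg\|_{p,\theta}$.
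\end{proof}

For fixed $\lambda\ge0$, set
\[
E(u)=(\lambda x_1+x_1^{-1})|u|+|Du|+x_1|D^2u|+x_1|u_t|,
\]
and let $\cX$ be the Banach space of functions on $\Omega$ with finite norm $\|u\|_\cX=\|E(u)\|_{p,\theta}$. Up to a factor of at most $5$, this norm equals $\lambda\|Mu\|_{p,\theta}+\|u\|_{\fH^2_{p,\theta}}$. For $z=(s,y)\in\Omega$, define the map $\Phi_z:\Omega\to\Omega$ by
\[
\Phi_z(t,x)=\Big(\frac{t-s}{y_1^2},\frac{x_1}{y_1},\frac{x'-y'}{y_1}\Big).
\]
In the next statement it is essential that $N$ does not depend on $K$.

\begin{proposition}\label{local}
Let $K\subset\Omega$ be compact. There are $\rho\in(1/2,1)$ and $\varepsilon>0$, depending only on $K,d,d_1,\delta,p,\theta$, such that under Assumption A$(\rho,\varepsilon)$
\begin{equation}\label{localest}
\|u\|_\cX\le N\|M(\cL u-\lambda u)\|_{p,\theta}
\end{equation}
for all $\lambda\ge0$, $z\in\Omega$, and $u\in C_0^\infty(\Omega)$ supported in $\Phi_z^{-1}(K)$.
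\end{proposition}

\begin{proof}
The change of variables $\Phi_z$ preserves the assumptions, replaces $\lambda$ by $y_1^2\lambda$, and multiplies both sides of \eqref{localest} by the same number. So we may suppose that $\supp u\subset K$. By continuity in $\lambda$, we may also suppose that $\lambda>0$. Put $f=\cL u-\lambda u$.

Choose $a>0$ and $t_0$ so that $x_1>a$ and $t<t_0$ on $K$. For a sufficiently large $R>a$,
\[
K\subset Q:=(t_0-R^2,t_0)\times B,\qquad B:=B_R\big((R+a)e_1\big).
\]
Note that $\overline Q$ is a compact subset of $\Omega$. Set $\rho=R/(R+a)$ and $A_0^{ij}(t)=A^{ij}_B(t)$ for $t\in\bR$. Assumption A$(\rho,\varepsilon)$ gives
\begin{equation}\label{close}
\int_Q|A^{ij}-A_0^{ij}|\,dx\,dt\le\varepsilon|Q| .
\end{equation}

1. We first extend the coefficients from $K$ to $\bR^{d+1}$. Fix $\chi\in C_0^\infty(Q)$ with $0\le\chi\le1$ and $\chi=1$ on $K$. Omitting the indices $i,j$, put
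\[
\hat A=A_0+\chi(A-A_0).
\]
These coefficients satisfy the structure conditions. Consider any cylinder $Q'=Q_r(s,y)$ in $\bR^{d+1}$. If it misses $Q$, then $\osc(\hat A,Q')=0$. If it meets $Q$ and $r\le a/3$, then $r<y_1/2<\rho y_1$. In that case \eqref{osc}, with
\[
c(t)=A_0(t)+\chi(t,y)\big(A_{B_r(y)}(t)-A_0(t)\big),
\]
gives $\osc(\hat A,Q')\le N_Kr+2\varepsilon$. For every $r$, \eqref{osc} with $c=A_0$ and \eqref{close} give $\osc(\hat A,Q')\le N_Kr^{-d-2}\varepsilon$.

Fix $r_0\le a/3$ with $N_Kr_0\le\gamma/2$. Using the first bound for $r\le r_0$ and the second for $r>r_0$, we see that $\hat A$ satisfies the hypothesis of Proposition \ref{whole} when $\varepsilon$ is small, depending on $K$.

2. Let $\beta=1+(\theta-d)/p$, so that $\|x_1^\beta g\|_p=\|Mg\|_{p,\theta}$. Apply Proposition \ref{whole} to $\hat A$ and $w=x_1^\beta u$. Since $\hat A=A$ on $K$ and
\[
|D^2w-x_1^\beta D^2u|\le Nx_1^{\beta-1}|Du|+Nx_1^{\beta-2}|u|,
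\]
we obtain $\|u\|_\cX\le N(\|Mf\|_{p,\theta}+\|Du\|_{p,\theta}+\|M^{-1}u\|_{p,\theta})$. By \eqref{int1} with small $\kappa$,
\begin{equation}\label{upper}
\|u\|_\cX\le N\|Mf\|_{p,\theta}+N\|M^{-1}u\|_{p,\theta}.
\end{equation}

3. We estimate the last term by duality. Define $\theta'$ by $(\theta'-d)/q=-(\theta-d)/p$. Then $(\theta'-d+1)/q=1-\alpha$, so the pair $(q,\theta')$ also satisfies \eqref{alpha}. Moreover, $\|M^{-1}u\|_{p,\theta}$ is the supremum of $|\langle u,g\rangle|$ over all $g$ which vanish outside $K$ and satisfy $\|Mg\|_{q,\theta'}\le1$.

Fix such a $g$; then $\|g\|_q\le N_K$. Let $\cL_0=-\partial_t+A_0^{ij}(t)D_{ij}$, and let $v\in\mathring W^{1,2}_q(\Omega)$ solve $\lambda v-\cL_0^*v=g$. Propositions \ref{zero} and \ref{half}, applied to $\cL_0^*$, give
\[
\|M^{-1}v\|_{q,\theta'}\le N,\qquad\|D^2v\|_q+\|v_t\|_q\le N_K .
\]
Thus $v$, $D^2v$, $v_t$, and by interpolation $Dv$, are bounded by $N_K$ in $L_q(Q)$, uniformly in $\lambda$. Sobolev's inequality in $d+1$ variables bounds $v$ by $N_K$ in $L_{q(d+1)/d}(Q)$. Set $\ell=q(d+1)$. By H\"older's inequality, \eqref{close}, and the boundedness of the coefficients,
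\[
\big\||A^{ij}-A_0^{ij}|\,|v|\big\|_{L_q(Q)}\le N_K\|A^{ij}-A_0^{ij}\|_{L_\ell(Q)}\le N_K\varepsilon^{1/\ell}.
\]
Now
\[
\langle u,g\rangle=\langle\lambda u-\cL_0u,v\rangle
=-\langle Mf,M^{-1}v\rangle+\big\langle(A^{ij}-A_0^{ij})D_{ij}u,v\big\rangle .
\]
Since $u$ is supported in $K$, H\"older's inequality and the supremum over $g$ give
\[
\|M^{-1}u\|_{p,\theta}\le N\|Mf\|_{p,\theta}+N_K\varepsilon^{1/\ell}\|MD^2u\|_{p,\theta}.
\]
Insert this into \eqref{upper} and take $\varepsilon$ so small that $NN_K\varepsilon^{1/\ell}\le1/2$. This proves \eqref{localest} with a constant independent of $K$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

It remains to remove the restriction on the support and to construct solutions. For a smooth scalar function $\psi\ge0$ on $\Omega$, write
\[
\psi^\flat=x_1|D\psi|+x_1^2|D^2\psi|+x_1^2|\psi_t| .
\]
Then $(\psi\circ\Phi_z)^\flat=\psi^\flat\circ\Phi_z$, and the product rule gives
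\begin{equation}\label{leibniz}
|E(\psi u)-\psi E(u)|+x_1|\cL(\psi u)-\psi\cL u|\le N\psi^\flat E(u).
\end{equation}

\begin{lemma}\label{cutoff}
{\rm(i)} For each integer $n\ge1$ there is a non-negative $\psi\in C_0^\infty(\Omega)$ such that
\[
\int_\Omega\psi^p\,\frac{dx\,dt}{x_1}=1,\qquad\int_\Omega(\psi^\flat)^p\,\frac{dx\,dt}{x_1}\le Nn^{-p}.
\]
{\rm(ii)} $C_0^\infty(\Omega)$ is dense in $\cX$.
\end{lemma}

\begin{proof}
Fix $\phi\in C_0^\infty((-1,1)^{d+1})$ with $0\le\phi\le1$ and $\phi(0)=1$, and set
\[
\zeta_n(t,x)=\phi\big(e^{-4n}t,\ n^{-1}\log x_1,\ e^{-2n}x'\big).
\]
On the support of $\zeta_n$ we have $x_1\le e^n$, and hence $\zeta_n^\flat\le N/n$. In the variables appearing as the arguments of $\phi$, the measure $x_1^{-1}dx\,dt$ is a constant multiple of Lebesgue measure. So a constant multiple of $\zeta_n$ satisfies (i).

For $u\in\cX$, \eqref{leibniz} gives $E((1-\zeta_n)u)\le(1-\zeta_n+N/n)E(u)$. Since $\zeta_n\to1$ pointwise, $\zeta_nu\to u$ in $\cX$ by dominated convergence. Mollifying $\zeta_nu$ proves (ii).
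\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cP u$ denote the left side of \eqref{system}, and let $\cY$ be the space of functions on $\Omega$ with finite norm $\|f\|_\cY=\|Mf\|_{p,\theta}$. Under Assumption A$(\rho,\varepsilon)$, the operator $\cP:\cX\to\cY$ is bounded.

1. \emph{The a priori estimate on $\Omega$.} Take $\psi$ from Lemma \ref{cutoff}, with $n$ to be chosen. Take $\rho,\varepsilon$ from Proposition \ref{local} with $K=\supp\psi$. Let $u\in C_0^\infty(\Omega)$, $f=\cL u-\lambda u$, and $\psi_z=\psi\circ\Phi_z$. By \eqref{localest} for $\psi_zu$ and by \eqref{leibniz},
\begin{equation}\label{piece}
\|\psi_zE(u)\|_{p,\theta}^p\le N\|\psi_zMf\|_{p,\theta}^p+N\|\psi_z^\flat E(u)\|_{p,\theta}^p,
\end{equation}
where $N$ is independent of $n$ and $z$. For any measurable $h\ge0$ and any fixed $(t,x)\in\Omega$, the substitution $(\tau,\xi)=\Phi_{(s,y)}(t,x)$ gives
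\[
\int_\Omega h\big(\Phi_{(s,y)}(t,x)\big)\,\frac{dy\,ds}{y_1^{d+2}}=\int_\Omega h(\tau,\xi)\,\frac{d\xi\,d\tau}{\xi_1}.
\]
Integrating \eqref{piece} in $z=(s,y)$ against $y_1^{-d-2}dy\,ds$, we therefore get
\[
\|u\|_\cX^p\le N\|f\|_\cY^p+Nn^{-p}\|u\|_\cX^p .
\]
Fix $n$ with $Nn^{-p}\le1/2$ and absorb the last term. Now $K$, $\rho$, and $\varepsilon$ depend only on $d,d_1,\delta,p,\theta$. Since $\|B^iD_iu+Cu\|_\cY\le N\varepsilon\|u\|_\cX$, we may replace $f$ by $\cP u$ after decreasing $\varepsilon$. Together with \eqref{int2}, this proves
\begin{equation}\label{apriori}
\sqrt\lambda\|MDu\|_{p,\theta}+\|u\|_\cX\le N\|\cP u\|_\cY .
\end{equation}
By Lemma \ref{cutoff}(ii) and Fatou's lemma, \eqref{apriori} holds for all $u\in\cX$.

2. \emph{Solvability on $\Omega$.} For $S\in[-\infty,\infty)$, let $\cX_S\subset\cX$ and $\cY_S\subset\cY$ be the closed subspaces of functions vanishing for $t<S$. We claim that $\cP$ maps $\cX_S$ onto $\cY_S$.

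Let $\cP_0=-\partial_t+\Delta-\lambda$. The operators $\tau\cP+(1-\tau)\cP_0$, $0\le\tau\le1$, map $\cX_S$ into $\cY_S$. They satisfy the same assumptions as $\cP$, and hence also \eqref{apriori}. By the method of continuity, it suffices to prove the claim for $\cP_0$. Its range is closed by \eqref{apriori}, so we need only solve $\cP_0u=f$ for $f\in C_0^\infty((S,\infty)\times\bR^d_+)$.

Extend $f$ to be odd in $x_1$, and set
\[
u=-\Gamma*f,\qquad\Gamma(t,x)=1_{t>0}\,(4\pi t)^{-d/2}e^{-\lambda t-|x|^2/(4t)}.
\]
Then $u$ is smooth and odd in $x_1$, vanishes for $t<S$, and solves $\cP_0u=f$. We check that $u\in\cX$. Being odd, $f$ equals $D_1g$ for some $g\in C_0^\infty(\bR^{d+1})$, so $u=-(D_1\Gamma)*g$. Put $\omega=1+|x|+|t|^{1/2}$. The usual bounds on derivatives of the heat kernel, together with $\lambda e^{-\lambda t}\le1/t$, give
\[
|Du|\le N_{f,\lambda}\,\omega^{-d-2},\qquad|D^2u|+\lambda|u|\le N_{f,\lambda}\,\omega^{-d-3}.
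\]
As $\theta>d-1$, the set $\{\omega\le R\}$ has measure at most $NR^{\theta+2}$ with respect to $x_1^{\theta-d}dx\,dt$. Also $\theta+2<d+1+p<(d+2)p$. Hence $\omega^{-d-2}\in\bL_{p,\theta}(\Omega)$, and so $Du$, $MD^2u$, and $\lambda Mu$ lie in this space. So does $Mu_t$, by the equation. Finally, $M^{-1}u=\int_0^1(D_1u)(t,\sigma x_1,x')\,d\sigma$, whence
\[
\|M^{-1}u\|_{p,\theta}\le\|D_1u\|_{p,\theta}\int_0^1\sigma^{-\alpha}\,d\sigma<\infty .
\]
The claim is proved.

3. \emph{The conclusion on $\Omega_T$.} For existence, extend $f$ by zero to $\Omega$, apply step 2 with $S=-\infty$, and restrict the solution to $\Omega_T$.

Now let $u\in\fH^2_{p,\theta}(\Omega_T)$ be any solution. The system itself shows that $\lambda Mu\in\bL_{p,\theta}(\Omega_T)$. If $T=\infty$, then $u\in\cX$, and \eqref{mainest} follows from \eqref{apriori}. If $T<\infty$, let $\tilde u\in\cX$ be the even reflection of $u$ across $t=T$. By step 2 there is $w\in\cX_T$ with $\cP w=1_{t>T}\cP\tilde u$. Then $\tilde u-w=u$ in $\Omega_T$ and $\cP(\tilde u-w)=1_{t<T}f$. Applying \eqref{apriori} to $\tilde u-w$ gives \eqref{mainest}. Uniqueness follows by taking $f=0$.
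\end{proof}

\end{document}
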